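\documentclass[12pt,a4paper]{amsart}
\usepackage{amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tExt}{\widehat{\operatorname{Ext}}{}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\bbG}{\mathbb G}
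\newcommand{\bbZ}{\mathbb Z}
\newcommand{\mfm}{\mathfrak m}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Cohomology and polynomial identities]{Cohomology and polynomial
identities for finite dimensional Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Ext algebra of any finite dimensional module over any
finite dimensional Hopf algebra satisfies a polynomial identity, and
that its Gelfand--Kirillov dimension is smaller than the Loewy length of
the Hopf algebra. We assume neither cocommutativity nor finite
generation of cohomology, and the proofs apply to all finite tensor
categories in every characteristic.

As an application, we extend Webb's theorem on the tree classes of
Auslander--Reiten components to all finite tensor categories. In prime
characteristic we also bound the dimensions of the Ext groups in terms
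of the composition length of tensor space for the symmetric groups.
\end{abstract}

\maketitle

\section{Introduction}

The homological study of group algebras and their relatives starts from
the finite generation of cohomology. This is due to Evens, Golod and
Venkov for finite groups, to Friedlander and Suslin \cite{FS} for finite
group schemes, and to Drupieski \cite{Dr} for finite supergroup schemes.
On this foundation, the calculations of Benson and Pevtsova \cite{BP}
led to the detection and stratification theorems of Benson, Iyengar,
Krause and Pevtsova \cite{BIKP1,BIKP2} for unipotent finite supergroup
schemes. Cocommutativity is used heavily in this work. For instance, in
the computation of the cohomology of
$(\bbG_a^-\times\bbG_a^-)\rtimes\bbG_{a(1)}$ in \cite{BP}, it is Kudo's
transgression theorem that supplies one of the two parameters.

Etingof and Ostrik \cite[Conjecture~2.18]{EO} conjectured that finite
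generation holds for every finite tensor category, and in particular for
every finite dimensional Hopf algebra. The conjecture has been verified
for many families, see for example \cite{AAPW,Ne}. Bergh \cite{Be} has
reformulated it in terms of Hochschild cohomology, and Coulembier and
Flake \cite{CF} discuss the symmetric case. The conjecture predicts that
each algebra $\Ext^*(M,M)$ is a finite module over a finitely generated
commutative ring. So it predicts that $\Ext^*(M,M)$ satisfies a
polynomial identity and has finite Gelfand--Kirillov dimension. For
finite groups, the ring theory of these algebras goes back to Carlson
\cite{Ca}. Neither property holds for self-injective algebras in
general, where the Ext algebra of a simple module often contains a free
algebra on two generators.

Our main theorem establishes both predictions with no hypotheses. We
write $\FP$ for Frobenius--Perron dimension. For the category of modules
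over a Hopf algebra $H$, we have $\FP(\cC)=\dim H$ and $\FP(M)=\dim M$.

\begin{theorem}[Theorems~\ref{th:PI} and~\ref{th:main}]\label{th:intro}
Let $\cC$ be a finite tensor category of Loewy length $\ell$, and let
$M$ be a non-zero object of $\cC$.
\begin{itemize}
\item[\rm (i)] The algebra $\Ext^*_\cC(M,M)$ and the Tate Ext algebra
$\tExt^*_\cC(M,M)$ satisfy a multilinear polynomial identity of degree
$\lceil 6\FP(\cC)\FP(M)^2\rceil$.
\item[\rm (ii)] The Gelfand--Kirillov dimension of $\Ext^*_\cC(M,M)$ is
at most $\ell-1$.
\end{itemize}
\end{theorem}

The bound in (ii) is attained by the supergroup schemes $(\bbG_a^-)^r$.
When finite generation is assumed, this bound is known from work of
Bergh, Iyengar, Krause and Oppermann \cite{BIKO}.

\begin{corollary}[Corollary~\ref{co:complexity}]
If the Ext algebra of the sum of the simple objects of $\cC$ is finitely
generated, for example if $\cC$ is the module category of a Koszul
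algebra, then $\sum_{i\le n}\dim\Ext^i_\cC(M,N)=O(n^{\ell-1})$ for all
$M$ and $N$.
\end{corollary}

Webb \cite{We} determined the possible tree classes of the stable
Auslander--Reiten components of a finite group. His proof uses periodic
modules, which come from finite generation. Kerner and Zacharia
\cite{KZ} extended the result to components of self-injective algebras
whose modules have finite complexity. In Section~\ref{se:AR} we use
Theorem~\ref{th:intro} to remove all such assumptions for Hopf algebras.

\begin{theorem}[Theorem~\ref{th:Webb}]
The tree class of every component of the stable Auslander--Reiten quiver
of a finite tensor category is a finite Dynkin diagram, an infinite
Dynkin diagram, or a Euclidean diagram.
\end{theorem}

These results fall short of the conjecture of Etingof and Ostrik.
Gelfand--Kirillov dimension sees only finitely generated subalgebras, so
Theorem~\ref{th:intro} does not bound the dimensions of the Ext groups
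themselves. Our last result reduces that problem to the symmetric
groups. Let $q_d(n)$ be the composition length of the $kS_n$-module
$(k^d)^{\otimes n}$.

\begin{theorem}[Theorem~\ref{th:Betti}]
Let $\cC$ be a finite tensor category in characteristic $p>0$. There is
an integer $d$ such that, for all $M,N\in\cC$, there is a constant $c$
with
\[ \dim\Ext^n_\cC(M,N)\le \prod_{0\le j\le\log_2 n}
c\,q_d(\lfloor n/2^j\rfloor)\qquad (n\ge 1). \]
\end{theorem}

We do not prove a subexponential bound for $q_d(n)$; see
Remark~\ref{re:q}.

In what follows, $k$ is an algebraically closed field. Its
characteristic is arbitrary except in Section~\ref{se:Betti}. Our
reference for finite tensor categories is \cite{EGNO}.

\section{Cup products and the centre}\label{se:cup}

Let $\cC$ be a finite tensor category over $k$, with unit $\one$. As an
abelian category, it is the category of finite dimensional modules over
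a self-injective algebra, and its \emph{Loewy length} is that of this
algebra. The tensor product is exact in both variables, and the tensor
product of a projective object with any object is projective. The length
of an object is at most its Frobenius--Perron dimension, so that
\begin{equation}\label{eq:hom}
\dim\Hom(X,X')\le\FP(X)\FP(X').
\end{equation}

We write $H^*(\cC,X)=\Ext^*_\cC(\one,X)$ and
$\hat H^*(\cC,X)=\tExt^*_\cC(\one,X)$. Both carry natural associative
cup products
\[ H^i(\cC,X)\otimes H^j(\cC,X')\to H^{i+j}(\cC,X\otimes X'). \]
If $A$ is an algebra in $\cC$, these make $H^*(\cC,A)$ and
$\hat H^*(\cC,A)$ into graded algebras. For $A=M\otimes M^*$ we recover
$\Ext^*_\cC(M,M)$ and $\tExt^*_\cC(M,M)$. We therefore work with an
arbitrary algebra $A$.

If $\cC$ has a braiding $c$, then in both ordinary and Tate cohomology
we have
\begin{equation}\label{eq:comm}
(c_{X,X'})_*(x\cup x')=(-1)^{|x||x'|}\,x'\cup x.
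\end{equation}
In degree zero this is the naturality of $c$, together with
$c_{\one,\one}=1$. The general case follows by dimension shifting,
exactly as for finite groups in \cite[XII.5]{CE}.

The Drinfeld centre $\cZ$ of $\cC$ is a braided finite tensor category
with $\FP(\cZ)=\FP(\cC)^2$. The forgetful functor $F\colon\cZ\to\cC$ is
a surjective tensor functor, and so it takes projectives to projectives.
Its right adjoint $R$ satisfies $\FP(RX)=\FP(\cC)\FP(X)$. These facts
are in \cite[Sections 6.1, 6.2, 7.13 and 7.16]{EGNO}.

\begin{lemma}\label{le:centre}
If $A$ is an algebra in $\cC$ then $RA$ is an algebra in $\cZ$, and
there are isomorphisms of graded algebras
\[ H^*(\cZ,RA)\cong H^*(\cC,A),\qquad
\hat H^*(\cZ,RA)\cong\hat H^*(\cC,A). \]
\end{lemma}
\begin{proof}
The right adjoint of a monoidal functor is lax monoidal. So $RA$ is an
algebra, and the counit $\varepsilon\colon FRA\to A$ is a map of
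algebras. The functor $F$ takes a projective, respectively complete,
resolution of $\one$ to another one. By adjunction,
$x\mapsto\varepsilon_*F(x)$ is therefore bijective. It is multiplicative
because $F$ preserves cup products.
\end{proof}

\section{A polynomial identity}\label{se:PI}

Regev \cite{Re} observed that an algebra must satisfy an identity if its
multilinear monomials of degree $n$ span a space of only exponential
dimension. We obtain such a bound from the braiding on the centre.

\begin{theorem}\label{th:PI}
Let $A$ be a non-zero algebra in $\cC$, and let
$n\ge 6\FP(\cC)\FP(A)$. Then there are scalars $\gamma_\sigma$
$(\sigma\in S_n)$, not all zero, such that
\[ \sum_{\sigma\in S_n}\gamma_\sigma\,x_{\sigma(1)}\cdots x_{\sigma(n)}=0 \]
holds identically in $H^*(\cC,A)$ and in $\hat H^*(\cC,A)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:centre} we may work with the algebra $B=RA$ in $\cZ$.
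Put $a=\FP(B)=\FP(\cC)\FP(A)$, and let $\mu\colon B^{\otimes n}\to B$ be
the multiplication.

Let $x_1,\dots,x_n$ be homogeneous classes, and let $\pi\in(\bbZ/2)^n$
record the parities of their degrees. For each $\sigma\in S_n$ choose a
positive braid $\beta_\sigma$ inducing the corresponding rearrangement
of the tensor factors. Repeated use of \eqref{eq:comm} gives
\begin{equation}\label{eq:reorder}
x_{\sigma(1)}\cdots x_{\sigma(n)}=
\epsilon(\sigma,\pi)\,(\mu\beta_\sigma)_*(x_1\cup\dots\cup x_n),
\end{equation}
where the sign $\epsilon(\sigma,\pi)$ depends only on $\sigma$ and
$\pi$. Consider the linear map
\[ kS_n\longrightarrow\bigoplus_{\pi\in(\bbZ/2)^n}\Hom_\cZ(B^{\otimes n},B),
\qquad \sigma\mapsto(\epsilon(\sigma,\pi)\,\mu\beta_\sigma)_\pi. \]
By \eqref{eq:hom}, the target has dimension at most $2^na^{n+1}$. Since
$n\ge 6a$ and $(1.1)^{6a}\ge a$, we have
\[ n!>(n/e)^n\ge(2.2\,a)^n\ge 2^na^{n+1}. \]
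So the kernel contains a non-zero element $\sum\gamma_\sigma\sigma$. By
\eqref{eq:reorder}, the corresponding identity holds for homogeneous
classes of all parities. Being multilinear, it holds for all classes.
\end{proof}

We shall apply this through Shirshov's height theorem, in the following
form \cite[Chapter~2]{KBR}.

\begin{theorem}[Shirshov]\label{th:Shirshov}
Let $\Lambda$ be an algebra with a finite set of generators, satisfying
a non-zero multilinear identity. There is an integer $h$ and a finite
set $W$ of words in the generators such that every word of length $m$ is
a linear combination of products $w_1^{a_1}\cdots w_h^{a_h}$ with
$w_i\in W$, $a_i\ge 0$ and $\sum a_i\le m$. In particular, the span of
the words of length at most $m$ has dimension bounded by a polynomial in
$m$.
\end{theorem}

\section{Commuting operators}\label{se:operators}

The degree of the polynomial in Theorem~\ref{th:Shirshov} depends on the
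number of generators. To obtain a uniform bound we use the next
proposition, which does not involve the tensor product. The proof
combines Koszul objects with the ghost lemma, as in \cite{Ro,BIKO}. The
idea of working at a general point of a family is due to Oppermann
\cite{Op}, and the use of countability in place of finite generation
appears in Olander \cite{Ol}.

\begin{proposition}\label{pr:Krull}
Let $\cC$ be the module category of a finite dimensional self-injective
algebra of Loewy length $\ell$. Let $X$ be a bounded below complex of
injective modules with finite dimensional total cohomology. Let
$y_1,\dots,y_h$ be commuting chain endomorphisms of $X$ of positive even
degrees. Then the subalgebra of $\Ext^*(X,X)$ which they generate has
Krull dimension at most $\ell-1$.
\end{proposition}
\begin{proof}
Extending scalars changes neither the Loewy length nor the Krull
dimension, so we may assume that $k$ is uncountable. Suppose that the
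Krull dimension is at least $\ell$. Then there are homogeneous
polynomials $z_1,\dots,z_\ell$ in the $y_i$, all of the same positive
degree $d$, whose classes are algebraically independent. The polynomial
ring $S=k[z_1,\dots,z_\ell]$ acts on $X$ by chain maps.

Let $G$ be the sum of the simple modules. We regard $H=\Ext^*(G,X)$ as
an $S$-module by composition on the left, and $E=\Ext^*(X,X)$ as an
$S$-module by composition on the right. The identity of $X$ generates a
free submodule $S\subseteq E$.

Each of $H$, $E$ and $E/S$ is a countable increasing union of finitely
generated graded submodules. Each of these submodules is locally free on
a dense open subset of $\Proj S$. Since $k$ is uncountable, there is a
closed point $\mfm$ lying in all of these open subsets. Then the
homogeneous localisations $H_\mfm$, $E_\mfm$ and $(E/S)_\mfm$ are flat
over $S_\mfm$. Put $r=\ell-1$, and write $\mfm=(t_1,\dots,t_r)$, where
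the $t_j$ are linear forms in the $z_i$. Flatness has two consequences.
\begin{itemize}
\item[(a)] Multiplication by $t_j$ is injective on
$H_\mfm/(t_1,\dots,t_{j-1})$ and on $E_\mfm/(t_1,\dots,t_{j-1})$.
\item[(b)] The identity of $X$ is non-zero in $E_\mfm/\mfm E_\mfm$.
\end{itemize}

Set $K_0=X$, and let $K_j$ be the mapping cone of $t_j$ on $K_{j-1}$.
The ring $S$ acts on each $K_j$ by chain maps, and we have triangles
\[ K_{j-1}[-d]\xrightarrow{\ t_j\ }K_{j-1}\longrightarrow K_j
\xrightarrow{\ \delta_j\ }K_{j-1}[1-d] \]
consisting of $S$-linear chain maps. Let
$\delta=\delta_1\cdots\delta_r\in\Ext^*(K_r,X)$.

First let $S$ act on $\Ext^*(K_j,X)$ through $K_j$. By (a) and induction
on $j$, composition with $\delta_1\cdots\delta_j$ gives an isomorphism
\[ E_\mfm/(t_1,\dots,t_j)\cong\Ext^*(K_j,X)_\mfm. \]
It follows from (b) that
\begin{equation}\label{eq:nonzero}
\delta s\ne 0\quad\text{for every homogeneous }s\in S\smallsetminus\mfm.
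\end{equation}

Next consider the cohomological functors $h_j(W)=\Ext^*(W,K_j)_\mfm$ on
the bounded derived category, where again $S$ acts through $K_j$. By (a)
and induction on $j$, we have $h_j(G)\cong H_\mfm/(t_1,\dots,t_j)$, and
the natural transformation $h_j\to h_{j-1}$ induced by $\delta_j$ is
zero on $G$. It is therefore zero on all semisimple modules.

It follows that a composite of $i$ consecutive such transformations is
zero on any module $N$ of Loewy length at most $i$. Indeed, by induction
the composite of the first $i-1$ kills the restriction of any class to
$\rad N$. The resulting class thus comes from $N/\rad N$, and the last
transformation kills it.

Now each $h_j$ vanishes on perfect complexes, because a finite
dimensional graded $S$-module localises to zero at $\mfm$. Modulo
perfect complexes, $K_r$ is a shift of a module $N$ with no projective
summands. Such a module is annihilated by the socle of the algebra, and
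so it has Loewy length at most $\ell-1=r$. Hence the map
$\delta_*\colon h_r(K_r)\to h_0(K_r)$ is zero. Applying this to the
identity of $K_r$, we find a homogeneous $s\notin\mfm$ with $s\delta=0$.
But $s\delta=\delta s$, since $\delta$ is $S$-linear. This contradicts
\eqref{eq:nonzero}.
\end{proof}

\section{Proof of the main theorem}\label{se:proof}

We now combine the previous two sections. The point is that the powers
in a Shirshov monomial $w_1^{a_1}\cdots w_h^{a_h}$ can be placed on
different tensor factors, where they commute.

\begin{theorem}\label{th:main}
Let $A$ be an algebra in a finite tensor category $\cC$ of Loewy length
$\ell$, and let $V$ be a finite dimensional subspace of $H^*(\cC,A)$.
Then
\[ \dim(k+V+V^2+\dots+V^m)=O(m^{\ell-1}). \]
Thus $H^*(\cC,A)$ has Gelfand--Kirillov dimension at most $\ell-1$.
\end{theorem}
\begin{proof}
We may assume that $V$ is spanned by homogeneous elements. By
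Theorem~\ref{th:PI}, we can apply Theorem~\ref{th:Shirshov} to the
subalgebra they generate. There are only finitely many choices for
$(w_1,\dots,w_h)$, so we fix one.

If $w_i$ has positive degree, put $v_i=w_i^2$. Then every power of $w_i$
has the form $v_i^{b}u$ with $u\in\{1,w_i\}$. If $w_i$ has degree zero,
put $v_i=1$, and note that the powers of $w_i$ lie in the finite
dimensional space $H^0(\cC,A)$. It is therefore enough to fix
homogeneous classes $u_1,\dots,u_h$, and to bound the dimension of the
span of the elements
\begin{equation}\label{eq:monomials}
v_1^{b_1}u_1\,v_2^{b_2}u_2\cdots v_h^{b_h}u_h
\qquad(b_1+\dots+b_h\le m).
\end{equation}

Let $I$ be an injective resolution of $A$. Left multiplication by $v_i$
is a morphism $A\to A[|v_i|]$ in the derived category. We represent it
by a chain endomorphism of $I$, taking the identity if $v_i=1$. The
complex $X=I^{\otimes h}$ is an injective resolution of $A^{\otimes h}$.
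Let $y_i$ be the endomorphism of $X$ given by $v_i$ on the $i$th factor
and the identity on the others. The $y_i$ have even degree and act on
different factors, so they commute as chain maps. Each is either the
identity or has positive degree.

By Proposition~\ref{pr:Krull}, the commutative subalgebra
$S\subseteq\Ext^*(X,X)$ generated by the $y_i$ has Krull dimension at
most $\ell-1$. So the monomials in the $y_i$ of total exponent at most
$m$ span a subspace of $S$ of dimension $O(m^{\ell-1})$.

Finally, let $\mu\colon A^{\otimes h}\to A$ be the multiplication. The
linear map
\[ S\to H^*(\cC,A),\qquad
y\mapsto\mu_*\bigl(y\circ(u_1\cup\dots\cup u_h)\bigr) \]
takes $y_1^{b_1}\cdots y_h^{b_h}$ to the element \eqref{eq:monomials}.
This gives the required bound.
\end{proof}

Theorem~\ref{th:intro} is the case $A=M\otimes M^*$ of
Theorems~\ref{th:PI} and~\ref{th:main}. The exterior algebra on $r$ odd
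primitive generators has Loewy length $r+1$, and its cohomology is
polynomial on $r$ generators. So the bound cannot be improved.

\begin{corollary}\label{co:complexity}
Let $G$ be the sum of the simple objects of $\cC$. If $\Ext^*_\cC(G,G)$
is finitely generated, then
$\sum_{i\le n}\dim\Ext^i_\cC(M,N)=O(n^{\ell-1})$ for all $M$ and $N$.
\end{corollary}
\begin{proof}
Let $V$ be the sum of the components of $\Ext^*_\cC(G,G)$ in degrees at
most $d$, where $d$ bounds the degrees of a set of generators. For
$n\ge 1$, every element of degree at most $n$ lies in $V^n$. So
Theorem~\ref{th:main} gives the result for $M=N=G$. The general case
follows by taking composition series of $M$ and $N$.
\end{proof}

\section{Auslander--Reiten components}\label{se:AR}

The stable category of $\cC$ has Auslander--Reiten triangles
\begin{equation}\label{eq:AR}
\tau Z\xrightarrow{\ f\ }E_Z\xrightarrow{\ g\ }Z\longrightarrow
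\Omega^{-1}\tau Z.
\end{equation}
Here $\tau\cong\Omega^2\nu$, where $\nu$ is the Nakayama functor. Up to
tensoring with an invertible object, $\nu$ is a double dual functor
\cite{FSS}. The quadruple dual is conjugation by an invertible object
\cite{ENO}, and invertible objects have finite order. Hence there is an
integer $N\ge 1$ such that $\nu^NX\cong X$ for all $X$.

By Riedtmann's structure theorem \cite{Ri}, a component $\Gamma$ of the
stable Auslander--Reiten quiver without loops is a quotient of $\bbZ B$
for a valued directed tree $B$. The underlying valued graph of $B$ is
the \emph{tree class} of $\Gamma$; see \cite[Section~4.15]{Ben}. Since
$k$ is algebraically closed, the valuations are symmetric. We record
them in a symmetric adjacency matrix $(b_{vv'})$.

\begin{theorem}\label{th:Webb}
The tree class of every component $\Gamma$ of the stable
Auslander--Reiten quiver of $\cC$ is a finite Dynkin diagram, an
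infinite Dynkin diagram, or a Euclidean diagram.
\end{theorem}
\begin{proof}
If $\Gamma$ contains a $\tau$-periodic object, as it does if there is a
loop, then this is the theorem of Happel, Preiser and Ringel \cite{HPR}.
So we assume that $\tau$ acts freely on $\Gamma$.

A connected graph all of whose finite subgraphs have spectral radius at
most $2$ is one of the diagrams in the statement; see \cite{HPR} or
\cite[Section~4.5]{Ben}. Suppose then that some finite subtree $B_0$ of
$B$ has spectral radius $\lambda>2$, with positive eigenvector $w_0$. We
shall construct a finitely generated subalgebra of a Tate Ext algebra
with exponential growth.

For $\tau$-orbits $x$ and $y$ in $\Gamma$, choose $Z\in x$, and let
$a_{xy}$ be the number of indecomposable summands of $E_Z$ lying in $y$.
Let $\pi$ be the map from the vertices of $B$ to the $\tau$-orbits. Then
$a_{\pi(v),y}=\sum_{\pi(v')=y}b_{vv'}$. Put $\Phi=\pi(B_0)$, and for
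$x\in\Phi$ let $w(x)$ be the sum of the $w_0(v)$ over the $v\in B_0$
with $\pi(v)=x$. Then $w$ is positive on $\Phi$, and
\begin{equation}\label{eq:w}
\sum_{x\in\Phi}w(x)\,a_{xy}\ge\lambda\,w(y)\qquad(y\in\Phi).
\end{equation}

Let $\cS$ be the union of the orbits in $\Phi$. Form the quotient of the
stable category by the maps which factor through sums of indecomposables
outside $\cS$. We write $\Hom'$ for morphisms in this quotient and
$\rad^n$ for the powers of its radical, with $\rad^n=\Hom'$ for
$n\le 0$.

For $Z\in\cS$ and any object $X$, the triangle \eqref{eq:AR} gives an
exact sequence
\begin{equation}\label{eq:exact}
\Hom'(X,\tau Z)\xrightarrow{\ f_*\ }\Hom'(X,E_Z)
\xrightarrow{\ g_*\ }\rad(X,Z)\longrightarrow 0.
\end{equation}
Only exactness in the middle needs comment. Suppose that $gu=\beta\alpha$,
where $\beta$ is defined on a sum of indecomposables outside $\cS$. Then
$\beta$ is a radical map, so $\beta=g\beta'$. Thus $u-\beta'\alpha$
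factors through $f$, as required. From \eqref{eq:exact} we also obtain
\begin{equation}\label{eq:rad}
\rad^n(X,Z)=g\circ\rad^{n-1}(X,E_Z)\qquad(n\ge 1).
\end{equation}

Fix $X\in\cS$, lying in the orbit $x_0$, and put
$d_n(Z)=\dim\Hom'(X,Z)/\rad^n(X,Z)$. By \eqref{eq:exact} and
\eqref{eq:rad}, the map
\[ \Hom'(X,E_Z)/\rad^{n-1}\longrightarrow\rad(X,Z)/\rad^n \]
is surjective, and its kernel is the image of $\Hom'(X,\tau Z)$. As $f$
is a radical map, this image has dimension at most $d_{n-2}(\tau Z)$.
Therefore
\begin{equation}\label{eq:GS}
d_n(Z)\ge\delta_{XZ}+d_{n-1}(E_Z)-d_{n-2}(\tau Z)\qquad(n\ge 1).
\end{equation}
This is an inequality of Golod--Shafarevich type, in the form given by
Vinberg \cite{Vi}.

By \eqref{eq:rad} and induction, $\Hom'(X,Z)/\rad^n$ is spanned by
composites of fewer than $n$ irreducible maps between objects of $\cS$,
where the empty composite is the identity. In particular, the sums
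\[ D_n(x)=\sum_{Z\in x}d_n(Z),\qquad u_n=\sum_{x\in\Phi}w(x)D_n(x) \]
are finite. Sum \eqref{eq:GS} over each orbit, and then use
\eqref{eq:w}. This gives
\[ u_n\ge w(x_0)+\lambda u_{n-1}-u_{n-2},\qquad u_0=u_{-1}=0. \]
Write $\lambda=\theta+\theta^{-1}$ with $\theta>1$, and put
$v_n=u_n-\theta^{-1}u_{n-1}$. Then $v_0=0$ and
$v_n\ge w(x_0)+\theta v_{n-1}$. Hence
\begin{equation}\label{eq:exp}
u_n\ge v_n\ge w(x_0)\,\theta^{n-1}.
\end{equation}

On the other hand, choose a representative $X_x$ of each orbit
$x\in\Phi$, and set
\[ M=\bigoplus_{x\in\Phi}\ \bigoplus_{0\le i<N}\nu^iX_x. \]
Every $Z\in\cS$ is uniquely of the form $\tau^jX_x$, and we identify it
with the summand $\Omega^{2j}\nu^jX_x$ of $\Omega^{2j}M$. A stable map
$\tau^iX_y\to\tau^jX_x$ then defines an element of
$\tExt^{2(i-j)}(M,M)$, and composition corresponds to multiplication.
For fixed $X$, the images of the spaces $\sHom(X,Z)$ with $Z\in\cS$ are
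linearly independent, since they differ either in degree or in the
summand of $M$.

There are only finitely many $\tau$-orbits of arrows between objects of
$\cS$. So the irreducible maps between these objects have bounded degree
in $\tExt^*(M,M)$. Together with the identity maps, they lie in a finite
dimensional subspace $V$ containing $1$. We conclude that
$\sum_{x\in\Phi}D_n(x)\le\dim V^n$. By Theorems~\ref{th:PI}
and~\ref{th:Shirshov}, this is bounded by a polynomial in $n$, which
contradicts \eqref{eq:exp}.
\end{proof}

\section{Betti numbers and symmetric groups}\label{se:Betti}

In this section $k$ has characteristic $p>0$. We cut down tensor powers
using idempotents, in the manner of J.~H.~Smith's construction in stable
homotopy theory \cite[Appendix~C]{Ra}, with braid groups in place of
symmetric groups.

Let $\cZ$ be a braided finite tensor category which is not semisimple.
Let $L$ be the sum of its simple objects, let $P$ be the projective
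cover of $L$, and put $\omega=\Hom(P,-)$. The functor $\omega$ is exact,
and $\dim\omega(X)=\len X$. The braid group $B_n$ acts on
$\omega(X^{\otimes n})$. We call a simple $B_n$-module \emph{symmetric}
if the pure braid group acts trivially on it, so that it is a simple
$kS_n$-module. Let $s_n(X)$ be the number of symmetric composition
factors of $\omega(X^{\otimes n})$, and put $s_n=s_n(L)$.

\begin{lemma}\label{le:core}
If $Y=\Omega^{-1}\one$ then $\len\Omega^{-n}\one\le s_n(Y)$.
\end{lemma}
\begin{proof}
The object $Y^{\otimes n}$ is the sum of $\Omega^{-n}\one$ and a
projective, so its stable endomorphism ring is $k$. Thus $B_n$ acts on
it stably through a character $\chi$.

Let $0\to\one\to I\to Y\to 0$ be exact with $I$ injective. The
endomorphism $c^2-1$ of $I\otimes Y$ kills $\one\otimes Y$. By
naturality, it follows that the endomorphism $c^2-1$ of $Y\otimes Y$
factors through $I\otimes Y$. So $\chi$ is symmetric.

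Choose a primitive idempotent $e$ in the image of $kB_n$ in
$\End(Y^{\otimes n})$ with $\chi(e)=1$. Then $(1-e)Y^{\otimes n}$ is
projective, and so $\Omega^{-n}\one$ is a summand of $eY^{\otimes n}$.
The length of $eY^{\otimes n}$ is $\dim e\,\omega(Y^{\otimes n})$, which
is the multiplicity of $\chi$ in $\omega(Y^{\otimes n})$.
\end{proof}

We shall use twice the following observation. For any object $X$, there
is an isomorphism of $B_m$-modules
\begin{equation}\label{eq:restrict}
\omega(L^{\otimes m}\otimes X)\cong\Hom(P',L^{\otimes m}),
\end{equation}
where $P'$ is the tensor product of $P$ with a dual of $X$. Since $P'$
is projective, this module is a summand of a sum of copies of
$\omega(L^{\otimes m})$. The number of copies does not depend on $m$.

\begin{lemma}\label{le:rows}
There is an integer $a$ such that, for all $n$, every symmetric
composition factor of $\omega(L^{\otimes n})$ is a composition factor of
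$(k^a)^{\otimes n}$.
\end{lemma}
\begin{proof}
We use the notation of James \cite{Ja}. For $r\ge 1$ let
\[ \kappa=(r(p-1),\dots,2(p-1),p-1),\qquad
\mu=(p^r-1,\dots,p^2-1,p-1). \]
These are partitions of $m$ and $a$, say, and $\kappa\subseteq\mu$. The
partition $\kappa$ is a $p$-core, so the Specht module $S^\kappa$ is
simple. Its hook lengths are less than $pr$, and hence
$\dim S^\kappa\ge(m/epr)^m$. As $m/r\to\infty$, we may choose $r$ so
that $\dim S^\kappa>\FP(L)^m$.

By \cite[Theorem~24.4]{Ja}, $S^\mu$ has a trivial submodule. So the
character of the projective cover of the trivial $kS_a$-module contains
that of $S^\mu$. By the branching rule, the restriction of this
projective module to $S_m$ has $S^\kappa$ as a composition factor. Let
$Q$ be the projective cover of the sign module for $S_a$. Then
$S^\kappa\otimes\sgn$ is a composition factor of the restriction of $Q$
to $S_m$.

Let $D^\lambda$ be a composition factor of $\omega(L^{\otimes n})$, and
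suppose that $\lambda$ has at least $a$ rows. Since $D^\lambda\ne 0$,
there is an element $u\in S^\lambda$ whose inner product with the
polytabloid $e_t$ is non-zero. The signed column sum of $t$ takes $u$ to
$\langle u,e_t\rangle e_t$, so it acts non-trivially on $D^\lambda$.
Hence so does the antisymmetriser of $S_a$. This element spans the socle
of $Q$, and so $Q$ embeds in the restriction of $D^\lambda$ to $S_a$.

By \eqref{eq:restrict}, it follows that $S^\kappa\otimes\sgn$ is a
composition factor of $\omega(L^{\otimes m})$. But the latter has
dimension at most $\FP(L)^m$, a contradiction. So $\lambda$ has fewer
than $a$ rows, and $D^\lambda$ is a composition factor of the summand
$M^\lambda$ of $(k^a)^{\otimes n}$.
\end{proof}

\begin{lemma}\label{le:compare}
If $X$ has length $b$ then $s_n(X)\le s_n\cdot q_{ab}(n)$.
\end{lemma}
\begin{proof}
A composition series of $X$ induces a $B_n$-stable filtration of
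$X^{\otimes n}$. The associated graded object is a summand of
$L^{\otimes n}\otimes(k^b)^{\otimes n}$, where $B_n$ acts on the second
factor by place permutations. So it suffices to count the symmetric
factors of $D\otimes(k^b)^{\otimes n}$, for each composition factor $D$
of $\omega(L^{\otimes n})$.

If $D$ is not symmetric then, by Clifford's theorem, its restriction to
the pure braid group has no trivial composition factor. In this case
there are no symmetric factors. If $D$ is symmetric then, by
Lemma~\ref{le:rows}, $D\otimes(k^b)^{\otimes n}$ is a subquotient of
$(k^{ab})^{\otimes n}$. So it has length at most $q_{ab}(n)$.
\end{proof}

\begin{theorem}\label{th:Betti}
Let $\cC$ be a finite tensor category in characteristic $p>0$. There is
an integer $d$ such that, for all $M,N\in\cC$, there is a constant $c$
with
\[ \dim\Ext^n_\cC(M,N)\le \prod_{0\le j\le\log_2 n}
c\,q_d(\lfloor n/2^j\rfloor)\qquad (n\ge 1). \]
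\end{theorem}
\begin{proof}
We may assume that $\cC$ is not semisimple. Then neither is its centre
$\cZ$. For $n\ge 1$ we have
\[ \Ext^n_\cC(M,N)\cong\sHom(M,F(\Omega^{-n}\one)\otimes N), \]
where the cosyzygy is taken in $\cZ$. By \eqref{eq:hom}, the dimension
is at most a constant multiple of $\len\Omega^{-n}\one$. Let $d=ab$,
where $b$ is the larger of the lengths of $Y$ and $L\otimes L$. By
Lemmas~\ref{le:core} and~\ref{le:compare},
\[ \len\Omega^{-n}\one\le s_n\,q_d(n). \]

It remains to bound $s_n$. Doubling the strands gives a homomorphism
$B_m\to B_{2m}$ which takes pure braids to pure braids. It pulls back
the action on $L^{\otimes 2m}$ to the action on
$(L\otimes L)^{\otimes m}$. Each symmetric factor for $B_{2m}$ yields at
least one for $B_m$. So Lemma~\ref{le:compare} gives
\[ s_{2m}\le s_m(L\otimes L)\le s_m\,q_d(m). \]
Similarly, restricting along $B_m\to B_{m+1}$ and using
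\eqref{eq:restrict} with $X=L$, we obtain $s_{m+1}\le c's_m$ for a
constant $c'\ge 1$. Thus
\[ s_n\le c'\,q_d(\lfloor n/2\rfloor)\,s_{\lfloor n/2\rfloor}
\qquad(n\ge 2), \]
and the theorem follows by induction on $n$.
\end{proof}

\begin{remark}\label{re:q}
The number $q_d(n)$ is the sum of the dimensions of the distinct
indecomposable tilting modules for $\mathrm{GL}_d$ occurring as summands
of $(k^d)^{\otimes n}$. Suppose that for each $d$ it grows
subexponentially in $n$, or at most like $\exp((\log n)^{O(1)})$. Then
by Theorem~\ref{th:Betti}, the same is true of the Ext groups in every
finite tensor category of characteristic $p$. We have not been able to
establish either bound. The conjectures of Lusztig and Williamson
\cite{LW} indicate that the question is delicate already for $d=3$.
Nothing in Sections~\ref{se:cup}--\ref{se:AR} depends on it.
\end{remark}

\end{document}
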